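\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\dist}{\operatorname{dist}}

\title[Optimal convolution estimates for complex curves]{Optimal Lorentz space estimates for convolution with measures on complex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{convolution estimate, complex curves, affine arclength measure, Lorentz spaces}
\subjclass[2020]{42B20, 44A12}

\begin{document}
\begin{abstract}
We determine the exact range of Lorentz space estimates, at the endpoint Lebesgue exponents, for convolution with the affine arclength measure on an algebraic curve in $\C^d$, $d\ge2$. The bounds depend only on the dimension and the degree. The same estimates hold locally for every holomorphic curve, with bounds controlled by the number of its intersections with hyperplanes, and also for the corresponding real curves. For $d\ge3$ the full range appears to be new even for the real moment curve.
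\end{abstract}
\maketitle

\section{Introduction}
Let $h=(h_1,\dots,h_d)$, $d\ge2$, be a holomorphic curve in $\C^d=\R^{2d}$, and let $L_h=\det(h',\dots,h^{(d)})$ be its torsion. The affine arclength measure of $h$ is
\[
d\sigma(z)=|L_h(z)|^{\frac4{d(d+1)}}\,d\mu(z),
\]
where $\mu$ is area measure on $\C$. It does not depend on the choice of holomorphic parameter, so it is also defined on an algebraic curve. We study the operator
\[
\mathcal Af(x)=\int f(x-h(z))\,d\sigma(z).
\]
Set
\[
Q=\frac{d(d+1)}2,\qquad p_d=\frac Qd,\qquad q_d=\frac Q{d-1}.
\]
For a compact nondegenerate piece of a curve, $L^p\to L^q$ bounds are possible only when $(1/p,1/q)$ lies in the trapezoid $\mathcal R$ with vertices $(0,0)$, $(1,1)$, $(1/p_d,1/q_d)$ and $(1/q_d',1/p_d')$. By duality and interpolation, the essential question is for which $u,v$ we have
\begin{equation}\label{main}
\|\mathcal Af\|_{L^{q_d,v}}\le C\|f\|_{L^{p_d,u}}.
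\end{equation}

Chung and Ham \cite{CH} proved \eqref{main} for $u<q_d$, $p_d<v$ and $u<v$, with $z$ in the unit disc $D$. Their curves are $(z,\dots,z^{d-1},z^N)$ and, when $d=3$, $(z,z^2,\phi(z))$ with $\phi$ a polynomial. Our first result allows every algebraic curve, and equality in all three conditions.

\begin{theorem}\label{thm:alg}
Let $\Gamma\subset\C^d$ be an irreducible algebraic curve of degree at most $N$ which lies in no hyperplane, and let $\mathcal A$ be convolution with the affine arclength measure of the whole of $\Gamma$. Let $1\le u,v\le\infty$. Then \eqref{main} holds if and only if
\begin{equation}\label{range}
u\le q_d,\qquad p_d\le v,\qquad u\le v.
\end{equation}
In this range $C$ can be taken to depend only on $d$ and $N$.
\end{theorem}

A polynomial map of degree at most $N$ covers a curve of degree at most $N$, at most $N$ times. So the theorem includes all complex polynomial curves, with integration over $\C$ and with bounds independent of the coefficients.

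Locally the curve need not be algebraic. We say that $h$ has \emph{order at most $N$} on a domain if the preimage of each complex affine hyperplane has at most $N$ points there.

\begin{theorem}\label{thm:hol}
Let $h$ be holomorphic and of order at most $N$ on $2D$, and let the integral defining $\mathcal A$ be taken over $D$. Then the conclusions of Theorem \ref{thm:alg} hold.
\end{theorem}

A holomorphic curve with $L_h\not\equiv0$ has finite order on each relatively compact subdomain. Hence, for every such curve defined near $\overline D$, \eqref{main} holds in the range \eqref{range}, and $\mathcal A$ is of strong type on all of $\mathcal R$. Some dependence on $N$ is unavoidable, since replacing $h(z)$ by $h(z^k)$ multiplies $\mathcal A$ by $k$. We do not try to optimize it.

Our proof also applies to real curves, whose affine arclength measure is $|L_h(t)|^{1/Q}dt$.

\begin{theorem}\label{thm:real}
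The conclusions of Theorem \ref{thm:alg} hold in $\R^d$ for the real curve $\Gamma\cap\R^d$, provided that this set is infinite. They also hold for the arc $h((-1,1))$, with the measure $|L_h(t)|^{1/Q}dt$, if $h$ is as in Theorem \ref{thm:hol} and is real on the real axis.
\end{theorem}

For the real moment curve, the strong type $(p_d,q_d)$ is due to Littman \cite{L} for $d=2$ and to Oberlin \cite{O1} for $d=3$. Christ \cite{Ch1} obtained the restricted weak type in all dimensions by his band structure argument. Building on \cite{Ch2}, Stovall \cite{S1} proved \eqref{main} when the three inequalities in \eqref{range} are strict, and she showed that \eqref{range} is necessary. In \cite{S2} she extended the positive result to real polynomial curves, following \cite{O2,DLW} in low dimensions. On the boundary of \eqref{range}, the results we know are the case $d=2$ of Bak, Oberlin and Seeger \cite{BOS} and the case $d=3$, $u=v=2$ of Bennett and Seeger \cite{BS}. Both concern real curves.

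In the complex setting, Meade \cite{Me} proved the uniform restricted weak type estimate for all polynomial curves in $\C^3$. The Jacobian inequality of Dendrinos and Wright \cite{DW} was extended to complex polynomial curves by de Dios Pont \cite{dD1,dD2}, after the special cases in \cite{BH}. He applied it to Fourier restriction and suggested that it should have consequences for convolution. There are also general theorems on Lebesgue space bounds. Christ, Dendrinos, Stovall and Street \cite{CDSS} treat averages on real polynomial-like curves, and Gressman \cite{G} reduces the strong type estimate for algebraic incidence relations to a testing condition.

Our proof has three parts. First we cut the curve into a bounded number of pieces on which it is close to a monomial curve. This is the strategy of \cite{dD1,dD2}, which also use the positivity of Schur polynomials. Our construction needs only a bound for the order. Second, we show that the averages of two sets of very different measures are seldom large at the same point. Two-set estimates of this kind go back to \cite{Ch2,S1}. In place of the band structure we order the parameters, an idea which Dendrinos and Stovall \cite{DS} used on the real line at Gressman's suggestion. In $\C$ we order the cells of a grid, and any ordering of them will do. Third, we sum the two-set estimates in two passes. The first pass gives an endpoint bound on characteristic functions. This upgrades the two-set estimate enough for the second pass to reach the boundary of \eqref{range}.

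The three parts occupy Sections \ref{sec:jac}, \ref{sec:order} and \ref{sec:lor}. Section \ref{sec:mult} contains the multiplicity bound needed for a change of variables. The estimates in the theorems are deduced in Appendix \ref{app:proof}, and the necessity of \eqref{range} is shown in Appendix \ref{app:nec}. Unless we say otherwise, implicit constants depend only on $d$ and $N$.

\section{Lower bounds for the Jacobian}\label{sec:jac}
Put
\[
J_h(z_1,\dots,z_d)=\det(h'(z_1),\dots,h'(z_d)),\qquad V(z_1,\dots,z_d)=\prod_{i<j}(z_j-z_i).
\]
The quotient $J_h/V$ is a determinant of divided differences of $h'$. It is holomorphic and equals $L_h(z)/\prod_{k<d}k!$ at $(z,\dots,z)$. An invertible affine map of $\C^d$ preserves the order of $h$, and multiplies $J_h$ and $L_h$ by the same constant.

A function is \emph{$N$-valent} if it takes each value at most $N$ times. Thus $h$ has order at most $N$ when every nontrivial linear combination of its components is $N$-valent. We begin with a classical consequence of Montel's theorem.

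\begin{lemma}\label{montel}
Let $\Omega$ be a domain, $K\subset\Omega$ a compact set and $K_0\subset\Omega$ a circle. Every $N$-valent holomorphic function $f$ on $\Omega$ satisfies
\[
\max_K|f|\le C(\Omega,K,K_0,N)\max_{K_0}|f|.
\]
\end{lemma}
\begin{proof}
Suppose that $\max_{K_0}|f_k|=1$ and $\max_K|f_k|\to\infty$. Along a subsequence, the sets $f_k^{-1}(\{0,1\})$ accumulate only on a finite set $Z$. By Montel's theorem, a further subsequence converges locally uniformly on $\Omega\setminus Z$, to a holomorphic function or to $\infty$. The bound on $K_0$ excludes $\infty$. By the maximum principle the subsequence is then bounded near the points of $Z\cap\Omega$ as well, which is a contradiction.
\end{proof}

\begin{lemma}\label{disc}
Let $h$ have order at most $N$ on $2D$. Then $L_h$ has $O(1)$ zeros in $|z|\le3/2$. If $L_h$ has no zeros in $2D$, then for some $a\ne0$ and some $c=c(d,N)>0$,
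\begin{equation}\label{discJ}
|J_h/(aV)-1|\le1/2\quad\text{whenever } |z_1|,\dots,|z_d|<c.
\end{equation}
\end{lemma}
\begin{proof}
After an affine map, $h(0)=0$ and the components of $h$ are orthonormal in $L^2(\partial D)$. They are then uniformly bounded on $|z|=1/2$, so by Lemma \ref{montel} these curves form a normal family. Any limit has orthonormal components which vanish at $0$. Their derivatives are linearly independent, so the torsion of the limit is not identically zero. Hurwitz's theorem now gives the first assertion. It also gives $|L_h(0)|\gtrsim1$ if $L_h$ has no zeros. The functions $J_h/V$ are locally uniformly bounded, so \eqref{discJ} follows with $a=(J_h/V)(0)$.
\end{proof}

For integers $m_1<\dots<m_d$ let $s_m(z)=\det(z_j^{m_i})/V(z)$. This is a Schur polynomial times an integer power of $z_1\cdots z_d$. We use the following standard facts \cite[Chapter I]{Mac}. The coefficients of $s_m$ are nonnegative integers, with sum $\prod_{i<j}(m_j-m_i)/(j-i)$. The monomial $\prod_jz_j^{m_j-j+1}$ occurs in $s_m$, and it has the largest modulus among those which occur when $|z_1|\le\dots\le|z_d|$. Suppose that $|m_i|\le M$ and $|\arg z_j|<\varepsilon$, with $\varepsilon$ small in terms of $d$ and $M$. Then all the monomials have small argument, so that
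\begin{equation}\label{schur}
|\arg s_m(z)|\le\frac1{10},\qquad |s_m(z)|\sim_M\prod_j|z_j|^{m_j-j+1}\ \text{ if } |z_1|\le\dots\le|z_d|.
\end{equation}

\begin{lemma}\label{annulus}
There are constants $M,A\ge2$ and $0<\varepsilon<1/M$, depending only on $d$ and $N$, with the following property. Let $h$ have order at most $N$ on $\{r_-<|z|<r_+\}$, where $0\le r_-<r_+\le\infty$. Then $(4r_-,r_+/4)$ splits into $O(1)$ intervals. For each of them, with endpoints $r_1<r_2$, there are $a\ne0$ and integers $-M\le n_1<\dots<n_d\le M$ such that
\begin{equation}\label{annJ}
z_1\cdots z_d\,J_h(z)=aV(z)s_n(z)(1+\mathcal E(z)),\qquad|\mathcal E(z)|\le1/4,
\end{equation}
whenever all $z_j$ lie in
\[
\Delta=\{z:Ar_1<|z|<r_2/A,\ |\arg z|<\varepsilon\}.
\]
The same intervals serve for every rotated curve $h(e^{i\phi}z)$.
\end{lemma}
\begin{proof}
Translate the curve so that the Laurent series of $h$ has no constant term. Let $\mathcal V$ be the span of its components, let $f=\sum c_mz^m\in\mathcal V$, and let $4r_-<r<r_+/4$. By Lemma \ref{montel}, applied to $f(rz)$ on $\{1/4<|z|<4\}$, and by Cauchy's estimates,
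\[
|c_m|r^m\lesssim2^{-|m|}\max_{|z|=r}|f|.
\]
Hence for a suitable $M=M(d,N)$,
\begin{equation}\label{trunc}
\max_{|z|=r}|f|\le2\sum_{0<|m|\le M}|c_m|r^m.
\end{equation}

In particular, the $d\times2M$ matrix formed by these coefficients of $h_1,\dots,h_d$ has rank $d$. Let $P_I$ be its minor with column set $I$. The function $\log\max_I|P_I|r^{\sum_{m\in I}m}$ is convex and piecewise linear in $\log r$. Its $O(1)$ linear pieces define our intervals, and they do not change under rotations.

Let $I=\{n_1<\dots<n_d\}$ attain the maximum on $(r_1,r_2)$. Choose the basis $f_i=\sum_mc_{i,m}z^m$ of $\mathcal V$ with $c_{i,n_j}=\delta_{ij}$. By Cramer's rule and the maximality of $I$, we have $|c_{i,m}|r^m\le r^{n_i}$ for $|m|\le M$ and $r_1<r<r_2$. By \eqref{trunc} and Cauchy's estimates, $|c_{i,m}|r^m\le4Mr^{n_i}$ for \emph{all} $m$. Taking $r=A|z|$ or $r=|z|/A$, we get
\begin{equation}\label{decay}
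|c_{i,m}||z|^m\le4MA^{-|m-n_i|}|z|^{n_i}\quad\text{for } Ar_1<|z|<r_2/A.
\end{equation}

Up to a nonzero constant factor, $z_1\cdots z_dJ_h(z)$ equals
\[
\sum_{m\in\mathbb Z^d}\Big(\prod_im_ic_{i,m_i}\Big)\det(z_j^{m_i}).
\]
The term $m=n$ is $n_1\cdots n_dVs_n$, and no $n_i$ is zero. By symmetry we may assume $|z_1|\le\dots\le|z_d|$. Write $|m|=\sum|m_i|$. The facts about Schur polynomials show that, for some permutation $\pi$ depending on $m$,
\[
|\det(z_j^{m_i})|\lesssim|m|^Q\,|V|\prod_j|z_j|^{1-j}\prod_i|z_{\pi(i)}|^{m_i}.
\]
Now use \eqref{decay}, the rearrangement inequality $\prod_i|z_{\pi(i)}|^{n_i}\le\prod_i|z_i|^{n_i}$, and \eqref{schur}. They bound the $m$th term by $C|m|^{Q+d}A^{-|m-n|}|Vs_n|$. The terms with $m\ne n$ therefore add up to $O(A^{-1})|Vs_n|$, and we take $A$ large.
\end{proof}

We now put both kinds of pieces in a common form. Let $\K$ be $\R$ or $\C$, let $\nu=\dim_\R\K$, and write $\|t\|=|t|^\nu$. Thus the ball $\{\|t\|\le r\}$ has Lebesgue measure comparable to $r$. Fix $\theta=\frac12-\frac1{2M}$, and for $s,t\ne0$ set
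\[
\rho(s,t)=\|s-t\|\left(\frac{\min\{\|s\|,\|t\|\}}{\max\{\|s\|,\|t\|\}}\right)^\theta.
\]
A \emph{model curve} is a $\K^d$-valued analytic map $g$, defined near a Borel set $U\subset\K\setminus\{0\}$, with the following two properties.
\begin{enumerate}[(M1)]
\item For some $b>0$ we have $\|L_g\|\lesssim b$ on $U$ and $\|J_g(t)\|\gtrsim b\prod_{i<j}\rho(t_i,t_j)$ on $U^d$.
\item For any choice of signs, the map $t\mapsto\sum_j\pm g(t_j)$ is at most $d!$-to-one on the set of $t\in U^d$ with distinct coordinates.
\end{enumerate}
Finite subsets of $U$ are irrelevant, and we remove them without comment. By \eqref{discJ}, the disc $|z|<c$ in Lemma \ref{disc} satisfies (M1). A sector does so after a change of parameter.

\begin{lemma}\label{reparam}
In Lemma \ref{annulus}, let $\kappa=(n_1+\dots+n_d)/Q$. Put $t=z^\kappa/\kappa$ if $\kappa\ne0$, and $t=\log z$ if $\kappa=0$. Then $g(t)=h(z)$ satisfies {\rm(M1)} on the image of $\Delta$.
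\end{lemma}
\begin{proof}
Since $|\kappa|\le M$, the map $z\mapsto t$ is injective on $\Delta$. For $|z_1|\le\dots\le|z_d|$, \eqref{schur} and \eqref{annJ} give $|J_h|\sim|aV|\prod_j|z_j|^{n_j-j}$. The sequence $n_j-j$ is nondecreasing and has mean $(\kappa-1)(d+1)/2$. Therefore
\[
|L_h(z)|\sim|a||z|^{(\kappa-1)Q},\qquad|J_h(z)|\gtrsim|aV(z)|\prod_j|z_j|^{(\kappa-1)(d+1)/2}.
\]
As $dt/dz=z^{\kappa-1}$, it follows that $|L_g|\sim|a|$ and
\[
|J_g(t)|\gtrsim|a|\prod_{i<j}|z_i-z_j||z_iz_j|^{(\kappa-1)/2}.
\]

Let $z,w\in\Delta$ have images $s,t$, and suppose $|z|\le|w|$. It remains to show that $B:=|z-w||zw|^{(\kappa-1)/2}\gtrsim\rho(s,t)^{1/\nu}$. If $|w|\le2|z|$, then $|s-t|\lesssim B$. Otherwise put $R=|w|/|z|$, so that $B\sim|zw|^{\kappa/2}R^{1/2}$. If $\kappa=0$, then $|s-t|\lesssim\log R\lesssim B$. If $\kappa\ne0$, then $|\kappa|\ge1/Q$ and
\[
\rho(s,t)^{1/\nu}\lesssim|zw|^{\kappa/2}R^{|\kappa|/2}R^{-|\kappa|\theta}\le|zw|^{\kappa/2}R^{1/2}.\qedhere
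\]
\end{proof}

\section{The ordering argument for complex variables}\label{sec:order}
Let $g$ be a model curve with $b=1$ and with $U$ bounded, and set
\[
Tf(x)=\int_Uf(x-g(t))\,dt.
\]
No constant will depend on the size of $U$. The goal of this section is the following estimate. For $E_1=E_2$ it reduces to the restricted weak type.

\begin{proposition}\label{twoset}
Let $(p,q)$ be $(p_d,q_d)$ or $(q_d',p_d')$. There is $\delta=\delta(d,N)>0$ such that, for Borel sets with $0<|E_1|\le|E_2|<\infty$,
\begin{equation}\label{bil}
\Big\|\min_{i=1,2}|E_i|^{-1/p}\,T\chi_{E_i}\Big\|_{L^{q,\infty}}\lesssim\Big(\frac{|E_1|}{|E_2|}\Big)^\delta.
\end{equation}
\end{proposition}

In the next two lemmas, $E_1,E_2,G$ are Borel sets of finite positive measure, and $T\chi_{E_i}\ge\alpha_i>0$ on $G$. We put $\beta_i=\alpha_i|G|/|E_i|$ and assume
\[
\alpha_1\le\alpha_2,\qquad\beta_2\le\beta_1.
\]
Let $\gamma_i=\max\{\alpha_i,\beta_i\}$. Let $m_d=\alpha_2$, and for $1\le j<d$ let $m_j=\alpha_1$ if $d-j$ is even and $m_j=\beta_1$ if $d-j$ is odd.

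\begin{lemma}\label{tower}
There are a point $y_0$ and a Borel set $\omega\subset U^d$ with $|\omega|\gtrsim m_1\cdots m_d$ such that every $t\in\omega$ satisfies
\begin{enumerate}[(i)]
\item $y_0-\sum_j(-1)^{d-j}g(t_j)\in E_2$,
\item $\|t_j\|\gtrsim\gamma_1$ for $j<d$, and $\|t_d\|\gtrsim\gamma_2$,
\item $\|t_j-t_i\|\gtrsim m_j$ for $i<j$,
\item $\|t_j-t_i\|\gtrsim\gamma_1$ for $i\le j-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\sl Step 1.} We first remove small parameters. For $x\in G$ let $S_i(x)=\{t\in U:x-g(t)\in E_i\}$. Let $B_i\subset\K$ be the ball of measure $\gamma_i/8$ centered at $0$. By Fubini's theorem,
\[
\int_G|S_i(x)\cap B_i|\,dx\le|B_i|\min\{|G|,|E_i|\}=\alpha_i|G|/8.
\]
By Chebyshev's inequality there is $G'\subset G$ with $|G'|\ge|G|/2$ on which $S_i'(x):=S_i(x)\setminus B_i$ has measure at least $\alpha_i/2$ for both $i$. We call the elements of
\[
\Omega=\{(x,t):x\in G',\ t\in S_1'(x)\}
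\]
\emph{edges}. The edge $(x,t)$ has parameter $t$ and joins $x\in G$ to $x-g(t)\in E_1$. Note that $|\Omega|\ge\alpha_1|G|/4$.

{\sl Step 2.} Next we order the parameters. Put $c_1=1/(144d)$ and $c_0=c_1/(2d)$. Tile $\K$ by half-open cubes of measure $c_0\gamma_1$. The \emph{core} of a cube is the concentric cube with one third of its side length. The cores of $3^\nu\le9$ translates of the tiling cover $\K$. So we can choose the tiling such that at least one ninth of $\Omega$ has its parameter in a core.

Label the cubes by distinct integers in any way, and let $\tau(t)$ be the label of the cube containing $t$. For each edge $(x,t)$, one of the inequalities $\tau(s)\ge\tau(t)$ and $\tau(s)\le\tau(t)$ holds for at least half of the $s\in S_2'(x)$. After replacing $\tau$ by $-\tau$ if necessary, we obtain $\Omega_{d-1}\subset\Omega$ with $|\Omega_{d-1}|\ge\alpha_1|G|/72$ such that, for $(x,t)\in\Omega_{d-1}$, the point $t$ lies in a core and
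\begin{equation}\label{last}
|\{s\in S_2'(x):\tau(s)\ge\tau(t)\}|\ge\alpha_2/4.
\end{equation}

{\sl Step 3.} We now refine the set of edges. For $j<d$ let $\pi_j(x,t)=x$ if $d-j$ is even, and $\pi_j(x,t)=x-g(t)$ if $d-j$ is odd. The map $(x,t)\mapsto(\pi_j(x,t),t)$ preserves measure. Moreover $\pi_j(\Omega)$ lies in $G$ or in $E_1$, in either case a set of measure $\alpha_1|G|/m_j$.

For $j=d-1,\dots,2$ in turn, we define $\Omega_{j-1}$ as follows. Given $e=(x,t)\in\Omega_j$, let $\Sigma_j(e)$ be the set of parameters $s$ of those edges $e'\in\Omega_j$ for which $\pi_j(e')=\pi_j(e)$ and $\tau(s)\ge\tau(t)$. Put
\[
\Omega_{j-1}=\{e\in\Omega_j:|\Sigma_j(e)|\ge c_1m_j\}.
\]
In a fixed fiber of $\pi_j$, consider a discarded edge $e$ with the smallest label. The parameters of all discarded edges in that fiber belong to $\Sigma_j(e)$, so they have measure less than $c_1m_j$. Hence $|\Omega_j\setminus\Omega_{j-1}|\le c_1\alpha_1|G|$, and so $|\Omega_1|\ge\alpha_1|G|/144$. In particular there is $y_0$ such that the parameters of the edges in $\Omega_1\cap\pi_1^{-1}(y_0)$ have measure at least $c_1m_1$. All these sets are Borel, by Fubini's theorem.

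{\sl Step 4.} Finally we choose $t_1,\dots,t_d$ successively. Let $t_1$ be the parameter of an edge $e_1\in\Omega_1\cap\pi_1^{-1}(y_0)$. For $2\le j<d$, take $t_j\in\Sigma_j(e_{j-1})$, and let $e_j\in\Omega_j$ be the corresponding edge. Take $t_d$ in the set \eqref{last} associated with $e_{d-1}$. At the $j$th stage the available set has measure at least $c_1m_j$. For $j\ge2$ we delete from it the balls of measure $c_0m_j$ centered at $t_1,\dots,t_{j-1}$. If $m_j\ge\gamma_1$, we also delete the cube containing $t_{j-1}$. A set of measure at least $c_1m_j/2$ remains.

Let $\omega$ consist of all resulting sequences. Then $|\omega|\gtrsim m_1\cdots m_d$, and (i)--(iii) hold by construction. We have $\tau(t_{j-1})\le\tau(t_j)$, with strict inequality if $m_j\ge\gamma_1$. Since $\alpha_2\ge\alpha_1$, at least one of any two consecutive numbers $m_{j-1},m_j$ is at least $\gamma_1$. Thus $t_i$ and $t_j$ lie in different cubes when $i\le j-2$. As $t_i$ lies in a core, (iv) follows.
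\end{proof}

\begin{lemma}\label{lower}
Under the same assumptions,
\begin{align}
|E_2|&\gtrsim\alpha_1^Q\Big(\frac{\beta_1}{\alpha_1}\Big)^{d-1}\Big(\frac{\alpha_2}{\alpha_1}\Big)^{d-(d-1)\theta},\label{E1}\\
|E_2|&\gtrsim\alpha_1^Q\Big(\frac{\beta_1}{\alpha_1}\Big)^{Q-d}\min\Big\{\Big(\frac{\alpha_2}{\alpha_1}\Big)^{2-\theta},\ \Big(\frac{\alpha_2}{\alpha_1}\Big)^2\Big(\frac{\beta_2}{\beta_1}\Big)^{(d-2)\theta}\Big\}.\label{E2}
\end{align}
\end{lemma}
\begin{proof}
We use the following observation. If $0<a\le r$, then
\begin{equation}\label{rho}
\|s-t\|\gtrsim r\ \text{ and }\ \|s\|,\|t\|\gtrsim a\quad\Longrightarrow\quad\rho(s,t)\gtrsim a^\theta r^{1-\theta}.
\end{equation}
Indeed, if $|s|\le|t|\le2|s|$, then $\rho(s,t)\sim\|s-t\|$. If $|t|>2|s|$, then $\|t\|\sim\|s-t\|$ and $\rho(s,t)\sim\|s\|^\theta\|t\|^{1-\theta}$.

The real Jacobian of the map in Lemma \ref{tower}(i) has absolute value $\|J_g\|$. By the area formula, (M2) and (M1),
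\[
|E_2|\gtrsim\int_\omega\prod_{i<j}\rho(t_i,t_j)\,dt.
\]
For $i<j<d$, \eqref{rho} gives $\rho(t_i,t_j)\gtrsim m_j$ if $j=i+1$, and $\rho(t_i,t_j)\gtrsim\gamma_1$ otherwise. Also
\[
\prod_{j=1}^{d-1}m_j\prod_{j=2}^{d-1}m_j=m_{d-1}\prod_{j=1}^{d-2}(m_jm_{j+1})=\alpha_1^{d-2}\beta_1^{d-1}.
\]
Consequently, with $\Pi(t)=\prod_{i<d}\rho(t_i,t_d)$,
\begin{equation}\label{common}
|E_2|\gtrsim\alpha_1^{d-2}\beta_1^{d-1}\gamma_1^{(d-2)(d-3)/2}\,\alpha_2\,\inf_\omega\Pi.
\end{equation}

By (ii), (iii) and \eqref{rho}, every factor of $\Pi$ is $\gtrsim\alpha_1^\theta\alpha_2^{1-\theta}$. Since $\gamma_1\ge\alpha_1$, this proves \eqref{E1}.

For \eqref{E2} we distinguish two cases. If $|t_d|\ge|t_{d-1}|$, then $\|t_d\|\gtrsim\beta_1$. By (iv) and \eqref{rho} we get $\rho(t_i,t_d)\gtrsim\beta_1$ for $i\le d-2$, so that
\[
\Pi\gtrsim\beta_1^{d-2}\alpha_1^\theta\alpha_2^{1-\theta}.
\]
If $|t_d|<|t_{d-1}|$, then $\|t_{d-1}\|\ge\|t_d\|\gtrsim\alpha_2$, and so $\rho(t_{d-1},t_d)\gtrsim\alpha_2$. The other factors are estimated by (iv) and $\|t_d\|\gtrsim\beta_2$, which gives
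\[
\Pi\gtrsim(\beta_2^\theta\beta_1^{1-\theta})^{d-2}\alpha_2.
\]
Inserting these bounds and $\gamma_1\ge\beta_1$ in \eqref{common} yields \eqref{E2}.
\end{proof}

\subsubsection*{Proof of Proposition \ref{twoset}}
Let $G$ be a set of finite positive measure on which the minimum in \eqref{bil} exceeds $\lambda>0$. Put $R=|E_2|/|E_1|$ and $\alpha_i=\lambda|E_i|^{1/p}$. Then
\[
\frac{\alpha_2}{\alpha_1}=R^{1/p}\ge1,\qquad\frac{\beta_2}{\beta_1}=R^{-1/p'}\le1,\qquad\frac{\beta_1}{\alpha_1}=\frac{|G|}{|E_1|}.
\]
We apply \eqref{E1} if $p=p_d$, and \eqref{E2} if $p=q_d'$. In both cases the exponent of $\beta_1/\alpha_1$ is $Q/q$, and $Q/p-Q/q=1$. The powers of $|E_1|$ therefore cancel, and we obtain
\[
(\lambda|G|^{1/q})^Q\lesssim R^{1-\eta},
\]
with an exponent $\eta$ which we must show to exceed $1$. In the first case,
\[
\eta=\frac{d-(d-1)\theta}{p_d}=1+\frac{(d-1)(1-2\theta)}{d+1}>1.
\]
In the second case $\eta$ is the smaller of $(2-\theta)/q_d'$ and $2/q_d'-(d-2)\theta/q_d$. Since $q_d\ge3$ and $\theta<1/2$, we have
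\[
\frac{2-\theta}{q_d'}\ge\frac23(2-\theta)>1,\qquad
\frac2{q_d'}-\frac{(d-2)\theta}{q_d}\ge2-\frac{d+2}{2q_d}=1+\frac1Q.
\]
This proves \eqref{bil}.\qed

\section{Summation in Lorentz spaces}\label{sec:lor}
We normalize the Lorentz quasinorms by
\[
\|f\|_{q,r}^r=r\int_0^\infty\lambda^{r-1}|\{|f|>\lambda\}|^{r/q}\,d\lambda,\qquad
\|f\|_{q,\infty}=\sup_{\lambda>0}\lambda|\{|f|>\lambda\}|^{1/q}.
\]
They are nonincreasing in $r$. For $1<q<\infty$ and $1\le r\le\infty$ they are equivalent to norms, and the associate space of $L^{q,r}$ is $L^{q',r'}$ \cite[Chapter 4]{BSh}. In this section constants may depend on $p$, $q$, $\delta$ and the constants in the hypotheses.

\begin{lemma}\label{sum}
Let $1<q<\infty$, let $1\le r\le q$ or $r=\infty$, and put $s=\min\{r,q\}$. Suppose that the functions $\varphi_k\ge0$ satisfy
\[
\|\min\{\varphi_k,\varphi_l\}\|_{q,r}\lesssim2^{-\delta|k-l|}\quad\text{for all }k,l\in\mathbb Z,
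\]
where $\delta>0$. Then $\|\sum_ka_k\varphi_k\|_{q,r}\lesssim\|a\|_{\ell^s}$ for all $a_k\ge0$.
\end{lemma}
\begin{proof}
We may assume that only finitely many indices occur. Partition the space into sets $Y_l$ such that $\varphi_l=\max_k\varphi_k$ on $Y_l$. On $Y_l$ we have $\varphi_k=\min\{\varphi_k,\varphi_l\}$ for every $k$. Distribution functions add over disjoint supports, so $\|\cdot\|_{q,r}^s$ is subadditive on disjointly supported functions. Hence
\[
\Big\|\sum_ka_k\varphi_k\Big\|_{q,r}^s\le\sum_l\Big\|\sum_ka_k\min\{\varphi_k,\varphi_l\}\Big\|_{q,r}^s
\lesssim\sum_l\Big(\sum_ka_k2^{-\delta|k-l|}\Big)^s.
\]
Young's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{extrap}
Let $1<p<q<\infty$, and let $T$ be convolution with a finite positive measure. Suppose that \eqref{bil} holds, for some $\delta>0$, both for $T$ with the exponents $(p,q)$ and for $T^*$ with the exponents $(q',p')$. Then
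\[
\|Tf\|_{q,r}\lesssim\|f\|_{p,r}\quad\text{for all } p\le r\le q,
\]
uniformly in $r$.
\end{proposition}
\begin{proof}
Let $0\le f\in L^{p,q}$, and let $f^*$ be its decreasing rearrangement. Choose Borel sets $E_k\supset\{f>f^*(2^k)\}$ with $|E_k|=2^k$. Then $f\le\sum_kf^*(2^{k-1})\chi_{E_k}$ almost everywhere. Thus
\[
Tf\le\sum_ka_k\varphi_k,\qquad\text{where }\varphi_k=2^{-k/p}T\chi_{E_k},\quad a_k=2^{k/p}f^*(2^{k-1}),
\]
and $\|a\|_{\ell^r}\sim\|f\|_{p,r}$. By \eqref{bil},
\begin{equation}\label{weakdecay}
\|\min\{\varphi_k,\varphi_l\}\|_{q,\infty}\lesssim2^{-\delta|k-l|}.
\end{equation}

{\sl First pass.} Lemma \ref{sum} with $r=\infty$ shows that $T$ maps $L^{p,q}$ to $L^{q,\infty}$. In the same way $T^*$ maps $L^{q',p'}$ to $L^{p',\infty}$. So for every $\psi\ge0$,
\[
\int\psi\,T\chi_E=\int_ET^*\psi\lesssim|E|^{1/p}\|\psi\|_{q',p'}.
\]
That is, $\|T\chi_E\|_{q,p}\lesssim|E|^{1/p}$. In particular $\|\varphi_k\|_{q,p}\lesssim1$.

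{\sl Second pass.} Let $p<r\le q$. The definition of the quasinorms gives $\|\psi\|_{q,r}\lesssim\|\psi\|_{q,p}^{p/r}\|\psi\|_{q,\infty}^{1-p/r}$. Combining the first pass with \eqref{weakdecay}, we obtain
\[
\|\min\{\varphi_k,\varphi_l\}\|_{q,r}\lesssim2^{-\delta(1-p/r)|k-l|}.
\]
Lemma \ref{sum} now gives $\|Tf\|_{q,r}\lesssim\|f\|_{p,r}$, uniformly for $(p+q)/2\le r\le q$.

The hypotheses are symmetric in $T$ and $T^*$. So $T^*$ maps $L^{q',r'}$ to $L^{p',r'}$ for $q'<r'\le p'$, uniformly when $r'$ stays away from $q'$. By duality this covers $p\le r\le(p+q)/2$.
\end{proof}

\section{The multiplicity of the sum maps}\label{sec:mult}
For algebraic curves, B\'ezout's theorem gives (M2) with $N^d$ in place of $d!$, and that is enough for Theorem \ref{thm:alg}. For Theorem \ref{thm:hol} we need a direct argument. In the next lemma the constants depend only on $d$.

\begin{lemma}\label{inj}
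There is $\varepsilon_0=\varepsilon_0(d)\in(0,1)$ with the following property. Let $I\subset\R$ be an interval and $S=\{t\in\C:\dist(t,I)<1\}$. Let $h:S\to\C^d$ be holomorphic, and suppose that $H=J_h/V$ is nonzero and satisfies $|\arg H|\le\pi/4$ on $S^d$. Let $a_1,\dots,a_d,b_1,\dots,b_d$ have real parts in $I$ and imaginary parts in $[-\varepsilon_0,\varepsilon_0]$. If $\sum_jh(a_j)=\sum_jh(b_j)$, then $(b_j)$ is a permutation of $(a_j)$.
\end{lemma}
\begin{proof}
For holomorphic $f$ on $S$ put $\Lambda(f)=\sum_j\int_{b_j}^{a_j}f(t)\,dt$, so that $\Lambda(h')=0$. We will write $\Lambda$ as a linear combination of $d$ functionals $\Lambda_j$ with $\det(\Lambda_1(h'),\dots,\Lambda_d(h'))\ne0$. The coefficients must then vanish, so $\Lambda=0$. Hence $(a_j)$ and $(b_j)$ have the same power sums, and the lemma follows.

{\sl Step 1.} Let $K$ be large and $\varepsilon_0=K^{-2d^2-1}$. The real parts of the $2d$ points determine fewer than $2d^2$ distances. So there is $\delta=K^{-m}$, $2\le m\le2d^2+1$, such that none of these distances lies in $(\delta,K\delta]$. Put $r=K\delta\le1/K$. The real parts fall into clusters of diameter at most $\delta$, at distances greater than $r$ from each other. Choose one member of each cluster as its center, and let $a_j^0,b_j^0$ be the centers belonging to $a_j,b_j$. Each point is within $2\delta$ of its center. Renumber so that $(a_j^0)$ and $(b_j^0)$ are both nondecreasing.

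Call $j$ \emph{long} if $a_j^0\ne b_j^0$, and \emph{short} otherwise. Write $f^\sharp(x)=\sup_{|t-x|\le r}|f(t)|$.

{\sl Step 2.} Suppose that there are $k$ long indices. For each of them let $I_j$ be the open interval from $b_j^0$ to $a_j^0$, with its orientation. By monotonicity, oppositely oriented intervals are disjoint, and no $I_j$ contains the center of a short index. The union of the $I_j$ has at most $k$ components, each longer than $r$. Subdivide one component, if necessary, to get exactly $k$ disjoint open intervals $X_1,\dots,X_k$ of length at least $r/d$. Let $w$ be the number of $I_j$ containing a point, so that $1\le w\le d$ on each $X_l$.

The long indices contribute to $\Lambda(f)$ the sum $\sum_l\pm\int_{X_l}wf$, together with $2k$ integrals over segments of length at most $2\delta$ which start at centers. Assign each segment to an $X_l$ whose closure contains its starting point. The contribution then takes the form $\sum_l\pm\Lambda_l(f)$, where
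\begin{equation}\label{long}
\Lambda_l(f)=\int_{X_l}wf\,dx+O\Big(K^{-1}\int_{X_l}f^\sharp\,dx\Big).
\end{equation}

{\sl Step 3.} Let $c$ be the center of exactly $k_c\ge1$ short indices. Let $P_a$ and $P_b$ be the monic polynomials whose roots are the corresponding $a_j$ and $b_j$. On the circle $|t-c|=r$, both equal $(t-c)^{k_c}(1+O(K^{-1}))$. By the residue theorem and an integration by parts, these indices contribute
\[
-\frac1{2\pi i}\oint f\log\frac{P_a}{P_b}\,dt=\frac1{2\pi i}\oint f\,\frac{P_b-P_a}{(t-c)^{k_c}}\,\psi\,dt,
\]
where $\psi=1+O(K^{-1})$ on the circle. Since $\deg(P_b-P_a)<k_c$, this is a linear combination of the $k_c$ functionals
\begin{equation}\label{short}
\frac1{2\pi i}\oint\frac{f\psi\,dt}{(t-c)^{m+1}}=\frac{f^{(m)}(c)}{m!}+O\big(K^{-1}r^{-m}f^\sharp(c)\big),\qquad0\le m<k_c.
\end{equation}
Together with those in \eqref{long}, these are our $d$ functionals.

{\sl Step 4.} The determinant in question is $(\Lambda_1\otimes\dots\otimes\Lambda_d)(J_h)$. Let $X=X_1\times\dots\times X_k$. Complete $(x_1,\dots,x_k)\in X$ to a point $x\in I^d$ by listing each $c$ exactly $k_c$ times. Let $\mathcal P$ be the set of pairs $i<j$ which are not two copies of the same $c$. If every functional is replaced by its main term, the determinant becomes
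\[
\pm\int_XH(x)\prod_{(i,j)\in\mathcal P}(x_j-x_i)\prod_{l\le k}w(x_l)\,dx_1\cdots dx_k.
\]
(There is no integration if $k=0$.) The product over $\mathcal P$ has constant sign, and $|\arg H|\le\pi/4$. So the modulus of this expression is
\[
\gtrsim\mathcal M:=\int_X|H(x)|\prod_{\mathcal P}|x_j-x_i|>0.
\]

Harnack's inequality for $\operatorname{Re}H$ gives $|H(t)|\sim|H(x)|$ if $x\in I^d$ and all $|t_j-x_j|\le r$. For such $t$,
\[
|J_h(t)|\lesssim|H(x)|\prod_{i<j}(r+|x_j-x_i|).
\]
The pairs outside $\mathcal P$ give powers of $r$ which cancel the factors $r^{-m}$ in \eqref{short}. By Cauchy's formula, all main terms and errors in \eqref{long} and \eqref{short} are integrals against measures. The stated bounds hold for the total variations of the errors, and without the factor $K^{-1}$ for those of the main terms. Applying them in one variable at a time, we find that the error in the determinant is
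\[
\lesssim K^{-1}\int_X|H(x)|\prod_{\mathcal P}(r+|x_j-x_i|)\lesssim K^{-1}\mathcal M.
\]
For the last inequality, cut each $X_l$ into intervals of length between $r/d$ and $r$. On a product of such intervals the integrand varies by a bounded factor. On the product of their middle thirds we have $|x_j-x_i|\gtrsim r$ for all $(i,j)\in\mathcal P$. Thus the determinant is nonzero when $K$ is large.
\end{proof}

\begin{lemma}\label{model}
There is $c'=c'(d,N)>0$ such that the following are model curves:
\begin{enumerate}[(i)]
\item the curve in Lemma \ref{disc} on the disc $|z|<c'$, if $L_h$ has no zeros in $2D$;
\item the curve in Lemma \ref{annulus} on $\{2Ar_1<|z|<r_2/(2A),\ |\arg z|<c'\}$, with the parameter of Lemma \ref{reparam}.
\end{enumerate}
\end{lemma}
\begin{proof}
Only (M2) remains to be checked. In case (i), \eqref{discJ} shows that Lemma \ref{inj} applies to a constant multiple of $h(cw/2)$, with $I=[-1,1]$. In case (ii) consider $h(e^{\eta w})$ for a small constant $0<\eta<\varepsilon$, and let $I=\{x:2Ar_1<e^{\eta x}<r_2/(2A)\}$. By \eqref{annJ}, its function $H$ is a constant times
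\[
s_n(e^{\eta w})\,(1+\mathcal E)\prod_{i<j}\int_0^1e^{\eta(w_i+y(w_j-w_i))}\,dy.
\]
On $S^d$ this is nonzero, and its argument is at most $\frac1{10}+\arcsin\frac14+Q\eta\le\frac\pi4$ in absolute value. So Lemma \ref{inj} applies here too.

Now suppose that two points $t,t'$ have the same image under $\sum\pm g(t_j)$, and that $t$ has distinct coordinates. Let $t_+$ and $t_-$ be the multisets of coordinates which carry each sign. Moving the negative terms to the other side, we get $t_+\cup t'_-=t'_+\cup t_-$ from Lemma \ref{inj}. Since $t_+$ and $t_-$ are disjoint, it follows that $t_\pm=t'_\pm$. Thus $t'$ is a permutation of $t$.
\end{proof}

\appendix
\section{Proof of the estimates in Theorems \ref{thm:alg}--\ref{thm:real}}\label{app:proof}
We first prove \eqref{main} for a model curve $g$ with the measure $\|L_g\|^{1/Q}dt$. Since $1/p_d-1/q_d=1/Q$, the operator norm does not change when $g$ is multiplied by a positive constant. So we may take $b=1$, and then the weight is bounded. By monotone convergence we may assume that $U$ is bounded. The adjoint of $T$ is the operator associated with the model curve $-g$. Propositions \ref{twoset} and \ref{extrap} therefore give
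\[
\|Tf\|_{q_d,r}\lesssim\|f\|_{p_d,r},\qquad p_d\le r\le q_d.
\]
If $u,v$ satisfy \eqref{range}, then $r=\max\{u,p_d\}$ lies in this interval, and $u\le r\le v$. This gives \eqref{main}. It remains to cover each of our curves, up to a null set, by $O(1)$ model curves.

\subsubsection*{Algebraic curves}
Let $X$ be the normalization of the projective closure of $\Gamma$. It is a compact Riemann surface of genus at most $N^2$, with at most $N$ points at infinity. The coordinates $h_1,\dots,h_d$ are meromorphic on $X$, and each nontrivial linear combination of them is nonconstant and of degree at most $N$. The torsion defines a nonzero meromorphic $Q$-differential. Its poles lie at infinity and have order at most $dN+Q$, so it has $O(1)$ zeros. The same is true of $dh_1$.

Let $Z\subset\C$ be a nonempty set of $O(1)$ points which contains the finite values of $h_1$ at all these zeros and at the points at infinity. Over $\C\setminus Z$, the function $z=h_1$ is an unbranched covering with at most $N$ sheets, and every branch of $h$ has nonzero torsion. For $z_*\in Z$ put
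\[
W=\{z\notin Z:|z-z_*|=\dist(z,Z)\}.
\]
These sets cover $\C\setminus Z$, so it suffices to cover the part of $X$ over one of them.

The circles about $z_*$ through the other points of $Z$ cut $\C\setminus\{z_*\}$ into $O(1)$ annuli. Each component of $X$ over such an annulus is parametrized bijectively by $\zeta=(z-z_*)^{1/e}$ for some $e\le N$, and $\zeta$ ranges over an annulus. As a function of $\zeta$, the curve has order at most $N$. We apply Lemma \ref{annulus}. Each annulus $2Ar_1<|\zeta|<r_2/(2A)$ is a union of $O(1)$ thin sectors, and these give model curves by Lemma \ref{model}(ii).

The values of $|z-z_*|$ which have been missed lie in $O(1)$ intervals of the form $[r,Cr]$, $r>0$. The set $\{z\in W:r\le|z-z_*|\le Cr\}$ is covered by $O(1)$ discs of radius $c'r/2$ centered at its own points. The concentric discs of radius $r$ do not meet $Z$. On them each branch of $h$ has order at most $N$ and nonzero torsion, so Lemma \ref{model}(i) applies after rescaling. This proves the estimate in Theorem \ref{thm:alg}.

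\subsubsection*{Holomorphic curves}
Let $Z$ consist of $0$ and the zeros of $L_h$ in $|z|\le3/2$. It has $O(1)$ points by Lemma \ref{disc}. Define $W$ as above, and apply Lemma \ref{annulus} on the punctured disc $0<|z-z_*|<1/2$, which lies in $2D$. The points of $W\cap D$ which are missed again lie in $O(1)$ shells $r\le|z-z_*|\le Cr$, now with $r\le1$. The disc of radius $r/2$ about such a point lies in $|z|<3/2$ and contains no zero of $L_h$. We conclude as before, and obtain the estimate in Theorem \ref{thm:hol}.

\subsubsection*{Real curves}
Enlarge $Z$ by the real parts of its points. Then every real $z$ has a nearest point of $Z$ which is real, so we may take $z_*$ real. We only have to cover the part of the curve over $W\cap\R$. Use discs with real centers, and sectors bisected by the rays on which $\zeta^e$ is real. After rotating each sector, this part of the curve corresponds to real values of the model parameter $t$. On a parameter interval, either $g$ takes its values in $\R^d$ or it does so only on a discrete set. We discard the intervals of the second kind. On the others, (M1) and (M2) for $\K=\R$ follow at once from their complex versions. This proves the estimate in Theorem \ref{thm:real}.

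\section{Necessity of the conditions on $u$ and $v$}\label{app:nec}
We adapt the examples of \cite{S1,CH} to an arbitrary curve. Write $p=p_d$ and $q=q_d$. Here the constants may depend on the curve and on $u,v$.

Choose a point where the torsion is nonzero. After an affine map we may assume that $h_j(t)=t^j+O(t^{d+1})$ near $t=0$, for $1\le j\le d$. For small $\varepsilon,r>0$ let
\[
F=\{x\in\K^d:|x_j|\le\varepsilon r^j\text{ for all }j\},\qquad E=F-\{h(t):|t|\le r\}.
\]
Put $e=(\varepsilon^{d-1}r^Q)^\nu$ and $f=(\varepsilon^dr^Q)^\nu$. Then $|F|\sim f$. The set $E$ is covered by $O(\varepsilon^{-\nu})$ translates of $2F$, so $|E|\lesssim e$. On $F$ we have
\[
\mathcal A\chi_E\gtrsim r^\nu=e^{1/p}f^{-1/q}.
\]

The map $(\log\varepsilon,\log r)\mapsto(\log e,\log f)$ is linear and invertible. Hence for every $m$ there are $e_0,f_0$ such that all the pairs $(e,f)=(2^ie_0,2^jf_0)$, $1\le i,j\le m$, occur. Select $m$ of these pairs, and call them $(e_k,f_k)$. Translate the corresponding pairs of sets $(E_k,F_k)$ far apart from each other. The function $\varphi=\sum_ke_k^{-1/p}\chi_{E_k}$ satisfies
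\[
\mathcal A\varphi\gtrsim\sum_kf_k^{-1/q}\chi_{F_k}.
\]
We have $\|\varphi\|_{p,u}\lesssim m^{1/u}$ if the $e_k$ are distinct, and $\|\varphi\|_{p,u}\lesssim m^{1/p}$ if they are all equal. Likewise $\|\mathcal A\varphi\|_{q,v}\gtrsim m^{1/v}$ if the $f_k$ are distinct, and $\|\mathcal A\varphi\|_{q,v}\gtrsim m^{1/q}$ if they are all equal.

Assume \eqref{main} and let $m\to\infty$. The pairs with $i=j$ give $u\le v$, those with $j=1$ give $u\le q_d$, and those with $i=1$ give $p_d\le v$. This completes the proof of all three theorems.

\end{document}
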